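\documentclass[onecolumn,english]{revtex4}
\usepackage{babel,amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Axial gravitational spectrum of black holes in the Einstein-Aether theory:\\ all modes are damped.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axial perturbations of a static spherically symmetric black hole are studied in the
Einstein-Aether theory, with both the metric and the aether perturbed. We prove that every
quasinormal mode is damped, for every multipole and throughout the observationally allowed
range of couplings. The speed of the spin-1 waves may be arbitrarily large. The Killing energy
is then indefinite between the spin-1 and spin-2 horizons, and we show that this does not lead
to an instability. The background is not known in closed form, and the bounds on it that we
need are derived from the field equations.
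\end{abstract}
\maketitle

If gravity has a preferred frame, its simplest covariant description is a unit time-like vector
field $u^a$, the aether, coupled to the metric \cite{JM}. The black holes of this theory are
known numerically \cite{EJ,BJS,Zhang20}. Konoplya and Zhidenko \cite{KZ} computed their
fundamental axial quasinormal frequencies and found them damped. They kept the aether
unperturbed, which leaves a single wave equation with a positive potential. The complete axial
sector contains a second, spin-1, degree of freedom. Its quadratic action was obtained by
Tsujikawa, Zhang, Zhao and Wang \cite{TZZW}, who left stability at finite multipole number
open. Mukohyama, Tsujikawa and Wang \cite{MTW}, and De Felice et al.\ \cite{DF}, showed that
short waves give the same stability conditions as in flat space. For the degenerate couplings
$c_{13}=c_{14}=0$, a numerical search gave inconclusive indications of growing aether modes
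\cite{ZWZ}.

Stability at finite multipole number is usually deduced from positivity of the energy, as was
done recently for black holes with a radial vector field \cite{radial}. This argument fails
here. When the spin-1 waves are faster than the spin-2 waves, the layer between their horizons
is an ergoregion. Energy can be extracted from such a layer \cite{EFJW,CMOT}, and a feedback
could make a mode grow. In this letter we prove that no axial mode grows or stays undamped,
whatever the multipole number.

The lagrangian is, in signature $(-,+,+,+)$ and with $u^au_a=-1$,
$$
R-c_1\nabla_au_b\nabla^au^b-c_2(\nabla_au^a)^2-c_3\nabla_au_b\nabla^bu^a
+c_4(u^b\nabla_bu_a)(u^c\nabla_cu^a).
$$
We write $c_{ij}=c_i+c_j$. A redefinition of the metric sets $c_{13}=0$, which makes the spin-2
speed equal to one \cite{Foster}. Put
$$
\alpha=c_{14},\qquad \beta=1-\alpha/2,\qquad \eta=1+3c_2/2 .
$$
The spin-1 and spin-0 speeds are given by $c^2=c_1/\alpha$ and $c_S^2=\beta c_2/(\alpha\eta)$.
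Observations give $|c_{13}|\lesssim10^{-15}$ and confine the other couplings to
\cite{OMW,KKS}
\begin{equation}\label{range}
0<\alpha\le2.5\times10^{-5},\qquad 0<c_2\le0.1,\qquad c_S\ge1,\qquad c\ge1 .
\end{equation}
There is no observational upper bound on $c$. We assume (\ref{range}) throughout.

In slices orthogonal to the aether, a static spherically symmetric solution reads
$$
ds^2=-U^2d\tau^2+(dz/U+Vd\tau)^2+r^2d\Omega^2,\qquad u=U^{-1}\partial_\tau-V\partial_z ,
$$
where $U,V,r$ depend on $z$. A prime means $d/dz$, and
$$
N=U^2-V^2,\quad s=r',\quad a=U',\quad K=-V',\quad k=Vs/r,\quad \theta=K-2k,\quad\sigma=K+k,
$$
$$
b=-\frac{(r^2a)'}{r^2U},\qquad x=\frac{ra}{U},\qquad n=\frac{rK}{V},\qquad H_0=Ns-\frac{rN'}2 .
$$
The metric functions of \cite{KZ} are $N$ and $B=1/s$.

By a \emph{black hole} we mean a solution with the following properties, which describe the
solutions of \cite{EJ,BJS,Zhang20}. It is smooth for $z\ge z_U$, where $z_U$ is the outermost
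zero of $U$ (the universal horizon). The aether falls inward and there is no throat:
$V,r,s>0$. At infinity $U=1-M/r+O(r^{-2})$, $V=O(r^{-2})$ and $s\to1$, with expansions that
can be differentiated and $M>0$. We set $M=1$.

The reduced lagrangian is $2Ns^2+2rsN'+2+r^2(\alpha a^2-c_2\theta^2)$. Varying $U,V,r$, and
integrating the last equation once (this is the Smarr integral of \cite{BBM}), we get
\begin{equation}\label{bg}
c_2\theta'=\alpha Vb,\qquad r''=\tfrac12\alpha rb,\qquad
r^2\left(\beta Ua+VK+\tfrac12c_2V\theta\right)=\beta .
\end{equation}
The spin-0, spin-1 and spin-2 horizons $z_S,z_V,z_T$ are the outermost zeros of
$$
F=U^2-V^2/c_S^2,\qquad f=U^2-V^2/c^2,\qquad N .
$$
We call $z\ge z_T$ the \emph{exterior} and $z_V\le z\le z_T$ the \emph{layer}. Subscripts
$T,V$ denote values at $z_T,z_V$.

We now derive the perturbation equations. By spherical symmetry it is enough to take
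axisymmetric perturbations. With $\rho=r\sin\vartheta$, replace $d\varphi$ in the metric by
$d\varphi+A$, where $A=A_\tau d\tau+A_zdz$ (the Regge--Wheeler gauge). Replace the aether
one-form $u$ by $\sqrt{1+w^2/\rho^2}\,u+w(d\varphi+A)$. Let ${\cal F}=dA$, with indices
$0,1,2$ along $u$, the radial direction and $\vartheta$, and let a dot mean $u^a\partial_a$.

For $c_{13}=0$ the lagrangian is $R$, plus $\alpha$ times the squared acceleration, minus
$c_2$ times the squared expansion, minus $c_1/2$ times the square of the part of $du$
orthogonal to $u$. Up to divergences, the second variations of these four terms are
$$
\tfrac12\rho^2({\cal F}_{01}^2+{\cal F}_{02}^2-{\cal F}_{12}^2),\qquad
2\alpha aw{\cal F}_{01}+\frac{\alpha}{\rho^2}\Big[\dot w^2+2\Big(a^2-\frac{aUs}{r}\Big)w^2\Big],
$$
$$
\frac{c_2\dot\theta w^2}{\rho^2}=-\frac{\alpha V^2bw^2}{\rho^2},\qquad
-\frac{c_1}{\rho^2}\Big[U^4\big((w/U)'\big)^2+\frac{(\partial_\vartheta w)^2}{r^2}\Big].
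$$
Take $w=h\sin\vartheta\,\partial_\vartheta P_\ell$ and
$A=A_a dx^a\,\partial_\vartheta P_\ell/\sin\vartheta$, with $x^a=(\tau,z)$. Put
$L=\ell(\ell+1)$, $\mu^2=L-2$, and let $E$ be the curl of $A_a$. Integrating over the angles
and by parts gives
\begin{equation}\label{L2}
{\cal L}=\tfrac12r^4E^2+2\alpha r^2ahE-\tfrac12\mu^2r^2A_aA^a
-\alpha c^2\left[U^2\gamma^{ab}\partial_a(h/U)\,\partial_b(h/U)+W_1h^2\right],
\end{equation}
where $\gamma^{ab}=g^{ab}+\gamma u^au^b$, $\gamma=1-c^{-2}$, and
$$
W_1=(L-j)/r^2,\qquad j=-2xH_0/c^2 .
$$
For $\ell\ge2$ we eliminate $A_a$ with an auxiliary field, as in \cite{TZZW}. Define
$$
\Psi=-\frac r\mu(r^2E+2\alpha ah),\qquad \Phi=\sqrt{2\alpha}\,\frac{ch}{U},\qquad
\varepsilon^2=\frac{2\alpha}{c^2},\qquad g=\frac{\varepsilon\mu a}{r}.
$$
Then $\mu r^2A_a$ is the dual of $\partial_a(r\Psi)$, so $\Psi$ and $\Phi$ determine the
perturbation, and
$$
-2{\cal L}=r^{-2}\big(\nabla(r\Psi)\big)^2
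+U^2\big(\gamma^{ab}\partial_a\Phi\,\partial_b\Phi+W_1\Phi^2\big)
+\big(\mu\Psi/r+\varepsilon aU\Phi\big)^2 .
$$
Both field equations have the form
\begin{equation}\label{wave}
f^{-1}(Y^2-T^2)\psi+2\kappa Y\psi-W\psi=G,\qquad Y=f\partial_z+\nu T ,
\end{equation}
with the following data:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\psi$&$f$&$T$&$\nu$&$\kappa$&$W$&$G$\\
\hline
$\Psi$&$N$&$\partial_\tau$&$V/U$&$0$&$W_2=\mu^2/r^2+r\,(N(1/r)')'$&$gU\Phi$\\
$\Phi$&$f$&$c^{-1}\partial_\tau$&$V/(cU)$&$a/U$&$W_1$&$g\Psi/U+\varepsilon^2a^2\Phi$\\
\hline
\end{tabular}
\end{center}
No approximation has been made. The potential $NW_2$ is that of \cite{KZ}, whose equation is
the first line with $G$ omitted. As a check, the static radial part of the $\Phi$ lagrangian
agrees, as $\alpha\to0$, with the transverse terms of Eq.~(3.15) of \cite{KKS}.

A \emph{mode} is a solution proportional to $\mathrm e^{-i\omega\tau}$ that is smooth for all
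$z\ge z_V$ and outgoing at infinity. Smoothness is the ingoing condition at both horizons. For
real $\omega\ne0$, outgoing means that both fields are bounded and $(Y+T)\psi\to0$. For
$\im\omega>0$ or $\omega=0$ it means that they decay.

\medskip\noindent{\bf Theorem.} {\it For couplings in the range (\ref{range}), a black hole has
no axial mode with $\im\omega\ge0$ and $\ell\ge2$. For $\ell=1$ it has no such mode, apart from
stationary ones that carry angular momentum.}

\medskip
The proof first bounds the background, and then shows that the energy released in the layer is
less than the energy a mode must lose.

\medskip\noindent{\bf Lemma.} {\it
(a) For $z>z_U$,
$$
0\le U^2b\le a^2,\quad \theta<0,\quad 1\le n\le2,\quad 0.959<s<1,\quad r>1.35,\quad 0<a\le2,
$$
$$
xU^2\le1/r-V^2,\qquad 2\beta\le r^2N'\le2.09,\qquad H_0'>0,\qquad x'<0,\qquad j<4 .
$$
(b) In the exterior $V^2\le1.1/r^3$ and $x\le1/(0.65r-1)$. At its boundary
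$0.105\le V_T^2\le0.137$ and $2.1\le x_T\le3.22$. Moreover
\begin{equation}\label{close}
r|1-s|,\ \ r|N-1+2/r|\le2\times10^{-4},\qquad |r^2N'-2|\le\alpha,\qquad
r^2|(r^2N')'|,\ \ r^3Nr''\le5\times10^{-4}.
\end{equation}}

\noindent{\it Proof.} From (\ref{bg}) we have $\eta\theta'=\beta Vb/c_S^2$,
$\sigma'=\eta\theta'-3s\sigma/r$ and
\begin{equation}\label{mass}
r^2N'=2\beta+\alpha r^2Ua-c_2r^2V\theta .
\end{equation}
Differentiating the last equation of (\ref{bg}), and differentiating the result, gives
\begin{gather}
\beta Fb=\beta a^2-\tfrac13\eta\theta^2-\tfrac23\sigma^2,\label{b0}\\
(\beta r^4F^2b)'=\tfrac43r^3sF(\sigma^2-\eta\theta^2),\label{b1}\\
\big[\beta r^6\Delta^2(a^2-U^2b)\big]'
=2r^6\Delta\Big[\beta a^2\Big(\Delta'-(1-\Delta)\frac sr\Big)+\eta\theta^2\frac sr\Big],
\qquad\Delta=\frac F{U^2}.\label{b2}
\end{gather}

{\it Outside the spin-0 horizon.} By (\ref{b0}), $b>0$ at large $r$. Suppose $b>0$ on
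$(z_1,\infty)$, with $z_1\ge z_S$ and $Fb=0$ at $z_1$. On this interval
$0<\eta\theta'\le\beta Ub<-\beta a'$, so $0<-\eta\theta<\beta a$ at $z_1$. Then (\ref{b0}) and
$\sigma>\theta$ give $\sigma>\sqrt\eta|\theta|$ at $z_1$.

If $z_1>z_S$, then (\ref{b1}) makes $b$ negative just below $z_1$. While $b<0$ and $\sigma>0$,
both $\sigma\pm\sqrt\eta\,\theta$ increase inward, because their derivatives are
$(\eta\pm\sqrt\eta)\theta'-3s\sigma/r$. Hence $r^4F^2b$ keeps decreasing inward and cannot
vanish at $z_S$, which is a contradiction. So $b>0$ for $z>z_S$.

Wherever $b\ge0$ all the way out to infinity, we have $\theta<0$, $s<1$ and $r^2a\ge1$. Hence
$U\le1-1/r$ and $F'\ge N'/c_S^2\ge2\beta/(c_Sr)^2$. Integrating (\ref{b1}) from $z_S$ then gives
\begin{equation}\label{X}
\eta\theta'\le\frac V{r^4}\sup X,\qquad
X=\frac{r^5s(\sigma^2-\eta\theta^2)}{3\beta}
\le\min\Big(\frac{3r^3V^2}{\beta},\ \frac32r^2s^2\Big),
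\end{equation}
where the supremum is taken between $z_S$ and $z$. The second bound on $X$ follows from
$\sigma^2-\eta\theta^2\le9k^2+6k\theta\le\frac92k(K+c_2\theta/2)$ and (\ref{bg}).

For $z\ge z_S$ this yields $\eta\theta'\le3ks/2r$. Since $k'=-s\sigma/r+c_2\theta'/2$, the
function $k+\eta\theta$ has a negative derivative at any zero. It is positive at large $r$, so
it has no zero. Therefore $n>s$ and $r^2Ua\le1$ for $z\ge z_S$.

{\it The exterior.} Here $c_2\theta'\le-\alpha a'$, so $c_2|\theta|\le\alpha a$, and
(\ref{mass}) gives $|r^2N'-2|\le\alpha$. Also $r_T\ge2\beta$. At $z_S$ we have $U\le V$ and
$\beta a^2\le9k^2$, so (\ref{bg}) gives $5rV^2\ge\beta$ there. As $r^2V$ increases outward,
$r^4V^2\ge\beta/5$. Integrating the equation for $r''$ gives
\begin{equation}\label{s}
1-s\le\frac{\alpha}{2rU^2}.
\end{equation}
Together with $U^2=N+V^2$ and $N\ge1-(2+\alpha)/(rs)$, this gives $s>0.999$ by continuity from
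infinity.

It follows that $V^2\le r^{-2}+0.003/r$ and $\sup X\le3.01r+0.01r^2$. Put
$\zeta=r\eta|\theta|/V$, so that $n\ge2s-\zeta$. If $n\ge n_0$ in the exterior, integrating
(\ref{X}) gives
$$
0.999\,\zeta\le\frac{3.01}{(2+n_0)r}+\frac{0.01}{1+n_0}.
$$
Using $n_0=0.999$ and then $n_0=1.49$, we get $\zeta\le0.44$ and $n\ge1.558$.

At $z_T$, equation (\ref{b0}) gives $x^2\ge n^2+2s^2$, and (\ref{bg}) reads
$\beta x+n+c_2r\theta/2V=\beta/(rV^2)$. Hence $x_T\ge2.1$ and $V_T^2\le0.1367$. As $n>3/2$, we
get $V^2\le1.1/r^3$.

{\it Below $z_T$.} Consider the largest interval below $z_T$ on which $\zeta<s$. On it $K>k$
and $\sigma^2>\eta\theta^2$, so (\ref{b1}) keeps $b\ge0$, $a>0$ and $F'>0$. Since $r^2a$ and
$rV$ decrease outward, $U_T\ge r_T^2a_T(1/r-1/r_T)$, and so $r\ge r_T/(1+1/x_T)>1.35$.
Inserting $\sup X\le6.02$ into (\ref{X}) and into $s'=c_2r\theta'/2V$ gives
$$
s>0.959,\qquad \zeta\le1.58/r^2+0.013r^2<0.9 .
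$$
The interval therefore reaches $z_U$. On it $n+c_2r\theta/2V\ge2s-\zeta>1$, which with
(\ref{bg}) and (\ref{mass}) gives the bounds on $n$, $xU^2$ and $r^2N'$. For $z\le z_S$,
(\ref{b0}) gives $\beta a^2\le9k^2$, whence $a\le2$ everywhere. Since
$\Delta'=2(1-\Delta)(n+x)/r$, the bracket on the right of (\ref{b2}) is positive. Integrating
from $z_S$ gives $U^2b\le a^2$.

{\it Remaining bounds.} We claim that $r^4V^2\ge1.687$ for $r\ge3/2$. If $r(z_U)\le3/2$, this
holds at $r=3/2$ because $V^2\ge-N\ge2\beta(1/r-1/r_T)$. Otherwise it holds at $z_U$, where
(\ref{bg}) gives $2rV^2\ge\beta$. It then persists outward. The lower bound on $V_T$ and the
upper bound on $x_T$ follow, and (\ref{close}) follows from (\ref{bg}), (\ref{mass}) and
(\ref{s}).

Next, $x'\le-(sx+x^2)/r$, so $(1+1/x)/r$ increases. This gives the bound on $x$ in (b). In
$H_0'=\frac32sN'+Nr''-(r^2N')'/2r$ the first term dominates: by (\ref{close}) in the exterior,
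and below $z_T$ because it exceeds $0.7$ while the others contribute more than $-0.1$.

Finally, $j\le2x|H_0|<3.4$ in the exterior. The bound on $j$ is meant, and needed, only for
$z\ge z_V$. In the layer $c^{-2}\le U^2/V^2$ and $|H_0|\le1.045(3/r-1)$, so
$$
j\le2.09\Big(\frac3r-1\Big)\Big(\frac1{rV^2}-1\Big)<4 .
$$
Here we used $r^4V^2\ge1.687$ for $r\ge3/2$ and $V^2\ge-N$ for $r<3/2$. $\square$

\medskip
We turn to the proof of the theorem. Let $\ell\ge2$ and $\im\omega\ge0$. We use multipliers of
Morawetz and red-shift type \cite{DR}, chosen according to the frequency as in \cite{DRS}. Let
$\Gamma=\im\omega$ for $\Psi$ and $\Gamma=\im\omega/c$ for $\Phi$. For real functions $y,p,q$
of $z$ put
\begin{align*}
J&=y\big(|Y\psi|^2+|T\psi|^2-fW|\psi|^2\big)+p\,\re\bar\psi Y\psi-q|\psi|^2,\qquad
e=2y\,\re T\bar\psi\,Y\psi+p\,\re\bar\psi T\psi,\\
{\cal H}&=|T\psi|^2+|Y\psi|^2-2\nu\,\re T\bar\psi\,Y\psi+fW|\psi|^2 .
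\end{align*}
Equation (\ref{wave}) implies
\begin{gather}
J'=\frac{2\Gamma}f(e-\nu J)+{\cal B}+\re\bar G(2yY\psi+p\psi),\label{id}\\
{\cal B}=\Big(y'+\frac pf-4y\kappa\Big)|Y\psi|^2+\Big(y'-\frac pf\Big)|T\psi|^2
+\Big(p'-2\kappa p-\frac{2q}f\Big)\re\bar\psi Y\psi+\big(pW-(yfW)'-q'\big)|\psi|^2,\nonumber\\
(\chi\,\re T\bar\psi\,Y\psi)'=\Gamma\chi{\cal H}/f+\chi\,\re\bar G\,T\psi,\label{en}
\end{gather}
where $\chi=1$ for $\Psi$ and $\chi=U^2$ for $\Phi$. Outside the horizon of the field
concerned, $0\le\nu\le1$ and $W>0$. There ${\cal H}\ge0$ and
\begin{equation}\label{Lam}
|e-\nu J|\le\Lambda{\cal H},\qquad \Lambda=|y|+\frac{|p|}{2\sqrt{fW}}+\frac{|q|}{fW}.
\end{equation}
At that horizon $Y\psi=T\psi$. In what follows, integrals are taken over $z$.

{\it The energy lost by a mode.} Define the non-negative quantities
$$
{\cal E}_2=2|T\Psi|_T^2+2|T\Psi|_\infty^2+2\Gamma\int_{z_T}^\infty\frac{\cal H}N,\qquad
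{\cal E}_1=2U_V^2|T\Phi|_V^2+2|T\Phi|_\infty^2+2\Gamma\int_{z_V}^\infty\frac{U^2{\cal H}}f,
\qquad {\cal E}={\cal E}_2+c\,{\cal E}_1 .
$$
Integrate (\ref{en}) for both fields and add. In the exterior the two coupling terms combine
into $-4\,\im\omega\int gU\re\bar\Phi\Psi$. This is at most $0.01{\cal E}$, because
$g^2\le\varepsilon^2W_1W_2$ there. The term $\varepsilon^2a^2\Phi$ has a favourable sign. Only
the layer remains:
\begin{equation}\label{defect}
0.99\,{\cal E}\le2|\omega|\int_{\rm layer}gU|\Phi||\Psi| .
\end{equation}
Put
$$
I^2=\int_{\rm layer}r^4g^2U^2|\Phi|^2=\varepsilon^2\mu^2\int_{\rm layer}x^2U^4|\Phi|^2,
\qquad S=\mu\sup_{\rm layer}|\Psi| .
$$
The field $\psi=r\Psi$ obeys (\ref{wave}) with $f=N$, $\kappa=-s/r$, $W=\mu^2/r^2$ and
$G=rgU\Phi$. For $\omega\ne0$, apply (\ref{id}) in the layer with $p=q=0$ and
$y=(|\omega|^2-NW)^{-1}$. Then $J=|\psi|^2+y|Y\psi|^2$ and
${\cal B}=(y'+4ys/r)|Y\psi|^2\ge0$. The $\Gamma$ term is non-negative too, since $N\le0$,
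$\nu\ge1$ and $|e|\le J$. Hence $(\sqrt J)'\ge-|G|/|\omega|$, and
$$
r|\omega\Psi|\le2.01\sqrt{\cal E}+0.51I .
$$
Insert this into (\ref{defect}) and use $\int_{\rm layer}r^{-6}\le0.041$. The result is
\begin{equation}\label{EI}
{\cal E}\le2I^2,\qquad \sup_{\rm layer}|\omega\Psi|\le2.5I .
\end{equation}

We shall use repeatedly that $1/U\le3.1c$ in the layer, since $U_V=V_V/c\ge V_T/c$. Also
$\int_{\rm layer}a\le U_T<0.371$ and $c\varepsilon^2\le5\times10^{-5}$. Put $P=f/r^2$ and
$$
H=-\tfrac12r^3P'=H_0+\gamma(n+s)V^2 .
$$
In the layer $-H=xU^2+nV^2/c^2-sf\ge xU^2/2$ and $j'\le0$. Therefore
\begin{equation}\label{mono}
r^3(fW_1)'\ge(L-4)\,xU^2\qquad\mbox{in the layer.}
\end{equation}

{\it High frequencies: $|\omega|^2\ge0.035\,c^2L$.} Apply (\ref{id}) to $\Phi$ in the layer,
with $y=-1$ and $p=q=0$. Then ${\cal B}=4(a/U)|Y\Phi|^2+(fW_1)'|\Phi|^2$. At $z_T$ we have
$fW_1\le LV_T^2/r_T^2<0.035L$, so $J\le0$ there.

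Let $Q=L\int_{\rm layer}xU^2|\Phi|^2/r^3$. Then $I^2\le4.01\varepsilon^2Q$, and (\ref{EI})
gives $S\le14I$. Using (\ref{Lam}) and (\ref{mono}),
$$
\tfrac13Q\le\frac{{\cal E}_1}{U_V^2}+\int_{\rm layer}\frac{U|G|^2}{4a}
\le19.2\,cI^2+0.33\,c\varepsilon^2S^2+10^{-8}Q\le0.005\,Q .
$$
Thus $Q=I=S={\cal E}=0$, and both fields vanish in the layer. If $\im\omega>0$, then
${\cal E}=0$ makes them vanish in the exterior. If $\omega$ is real, their outgoing amplitudes
vanish. The potentials, $\kappa$ and the coupling are integrable at infinity, so the fields
again vanish in the exterior.

{\it Low frequencies: $|\omega|^2\le0.035\,c^2L$.} Now the waves can be trapped near $r=3$,
and the whole exterior must be estimated. Define $y$ by $y'=3/r^2$, with $y=0$ at the zero of
$H_0$. By (\ref{close}), in the exterior $|H_0/y-1|$ and $|y-1+3/r|$ are at most
$2\times10^{-4}$. In the layer $0.499<-y<1.3$. Exterior formulas below are written with the
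Schwarzschild values of $N,N',s,y$, and we leave a margin for the errors (\ref{close}).

{\it (i) The gravitational field.} In the exterior take $W=L/r^2-6/r^3$, and move the
difference $|W_2-W|\le10^{-3}/r^3$ into the source. With $p=3N/r^2$ and $q=Np'/2$,
$$
r^3{\cal B}=6r|Y\Psi|^2+\big[(2\mu^2-5)y^2+9y^3+9/r^3\big]|\Psi|^2
\ge6r|Y\Psi|^2+\big(\tfrac12\mu^2y^2+\tfrac14\big)|\Psi|^2 .
$$
The only term that grows with $L$ is exactly $2LyH_0$, so the errors are uniform in $L$. They
are absorbed, together with $W_2-W$, when $\int{\cal B}$ is replaced by
$$
Q_2=\int_{z_T}^\infty\big[5r|Y\Psi|^2+(0.4\mu^2y^2+0.2)|\Psi|^2\big]r^{-3}.
$$
For the aether we shall control
$$
Q_1=L\int_{z_V}^\infty\frac{m|\Phi|^2}{r^3},\qquad
m=0.002\ \mbox{ in the exterior},\qquad m=xU^2/15\ \mbox{ in the layer}.
$$
For the present multiplier $\Lambda\le1.1$. Since $gU\le\varepsilon\mu/r^3$, Young's inequality
bounds the source term in (\ref{id}) by $Q_2/2+41\varepsilon^2Q_1$. Hence
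\begin{equation}\label{Q2}
Q_2\le2.2\,{\cal E}+82\,\varepsilon^2Q_1 .
\end{equation}

{\it (ii) The red-shift.} Put $D=(Y-T)/N$, which is smooth at $z_T$. The equation for $\Psi$
becomes $(Y+T)D\Psi+N'D\Psi-\mu^2\Psi/r^2=\tilde G$, where
$\tilde G=gU\Phi+(W_2-\mu^2/r^2)\Psi$. Multiply by $2D\bar\Psi$ and take the real part. The
terms containing $\im\omega$ have a favourable sign, and
$$
{\cal R}=\frac{\mu^2|\Psi|^2}{r^2}-N|D\Psi|^2\qquad\mbox{obeys}\qquad
{\cal R}'\ge\Big(\frac{\mu^2}{r^2}\Big)'|\Psi|^2-\frac{|\tilde G|^2}{N'} .
$$
In the layer the lemma gives $|r^2W_2-\mu^2|\le2.7$, and $r^2{\cal R}\ge\mu^2|\Psi|^2$. So
$\beta(r^2{\cal R})'\ge-r^4g^2U^2|\Phi|^2-1.83\,r^2{\cal R}$. The layer is shorter than $0.68$,
and Gronwall's inequality gives $S^2\le4(\mu^2|\Psi|_T^2+I^2)$.

Between $z_T$ and the zero of $y$ we have $|r^2W_2-\mu^2|\le1.01$. Integrating there with the
decreasing weight $8r^2|y|^3$ gives $\mu^2|\Psi|_T^2\le550Q_2+1100\varepsilon^2Q_1$. Altogether
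\begin{equation}\label{S}
S^2\le2200\,Q_2+4400\,\varepsilon^2Q_1+4I^2 .
\end{equation}

{\it (iii) The aether.} With $N_+=\max(N,0)$ choose
$$
p=f\lambda,\qquad \lambda=3/r^2+18N_+/r^3,\qquad q=-9N_+^3/r^3 .
$$
The bound on $|\omega|$ gives
$r^3{\cal B}\ge C_1|Y\Phi|^2+C_2\re\bar\Phi Y\Phi+C_3|\Phi|^2$, where
\begin{align*}
C_1&=6r-4yr^2x+18N_+,\qquad
C_2=fr^3\lambda'+2r^2\lambda(n+x)V^2/c^2+18N_+^3/f,\\
C_3&=L\Pi-j(2yH+18N_+P)+yfrj'+Z,\qquad \Pi=2yH+18N_+(P-0.035),\qquad Z=-r^3q' .
\end{align*}
We claim that
\begin{equation}\label{pos}
C_3-\frac{C_2^2}{3C_1}\ge mL,\qquad\mbox{so that}\qquad
r^3{\cal B}\ge\tfrac14C_1|Y\Phi|^2+mL|\Phi|^2 .
\end{equation}

In the layer $C_1\ge7.98(1+x)$, $|C_2|\le6(2+x)U^2$ and $x\ge2.1$. Hence
$C_2^2/3C_1\le4xU^4\le0.55\,xU^2$. By (\ref{mono}), $C_3\ge0.499(L-4)xU^2$. This proves
(\ref{pos}) there.

In the exterior the errors change the left side of (\ref{pos}) by less than $10^{-3}L$, or by
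less than the surplus found below for $r\ge3$. It is therefore enough to obtain $0.003L$. We
have $N=(1+2y)/3$, $V^2\le0.041(1-y)^3$, $Z=(1-y)(1-4y)(1+2y)^2/3$ and
\begin{align*}
\Pi&\ge\Pi_0+\gamma V^2\big[18N/r^2+2y(1+n)\big],\qquad
\Pi_0=\tfrac43y^2-\tfrac89y^3+\tfrac89y^4+0.012(1+2y),\\
C_2&=N(16y^2-2y-2)+\gamma V^2(16y^2-14y-8-18N^2/f)+2(5+2y-4y^2)(n+x)V^2/c^2 .
\end{align*}

For $r\ge3$, that is $0\le y<1$, we have $j\le0$, $x\le1$ and $\Pi\ge\frac{10}9y^2+0.012$. Also
$yfrj'\ge-6y/r^2$, because $x'<0$. The three terms of $C_2$ lie in $[-0.85,\,13y^3-\frac23]$,
$[-0.58,0]$ and $[0,1.23]$. So $C_2^2\le2.11+210y^6$. Since $C_1\ge2r+4/N+18N\ge\max(22,2r)$,
we get $C_2^2/3C_1\le0.032+0.96y^2$. Finally
$$
Z-6y/r^2=\tfrac13(1-3y-8y^2-6y^3+16y^4)\ge\tfrac13-y-2.86y^2 .
$$
The left side of (\ref{pos}) is thus at least $L(\frac{10}9y^2+0.012)-4.7y^2\ge0.012L$.

For $2\le r\le3$ put $t=-y\in[0,\frac12]$. Then $yfrj'\ge0$, $Z\ge0$, $C_1\ge18/(1+t)$ and
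$x\le(1+t)/(0.95-t)$. Hence $j\le\frac{20}3(1-\gamma)t$. Also $2yH\le2t^2$ and
$18NP\le0.27(1-2t)$. The bracket in $\Pi$ is at least
$-(6t-\frac23+2t^2+\frac43t^3)$, and
$$
\Pi_0-0.041(1+t)^3\big(6t-\tfrac23+2t^2+\tfrac43t^3\big)\ge0.039-0.188t+0.53t^2>0.02 .
$$
As $\Pi_0>0.011$, it follows that $\Pi\ge0.011\gamma+(1-\gamma)\Pi_0$. The first two terms of
$C_2$ have their sum in $[-1.3,0.6]$, and the third lies in $[0,(1-\gamma)(1.3+6.3t)]$. So
$$
|C_2|\le1.3\gamma+(1-\gamma)(1.9+6.3t).
$$
The resulting lower bound for $C_3-C_2^2/3C_1-0.003L$ is concave in $\gamma$ and increasing in
$L$. It suffices to check $L=6$ and $\gamma=0,1$. For $\gamma=1$ it is at least
$0.048-1.69(1+t)/54>0$. For $\gamma=0$ it is at least
$$
0.32-2.13t+6.4t^2-7.5t^3+10.6t^4\ge0.32-2.13t+5.07t^2>0 .
$$
This proves (\ref{pos}).

For this multiplier $\Lambda\le2$, since $W_1\ge2/r^2$ and $P\le0.044$. The boundary and
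$\Gamma$ terms in (\ref{id}) are therefore at most $2{\cal E}_1/U_V^2\le20c\,{\cal E}$.

Apply Young's inequality to the source, giving $C_1|Y\Phi|^2/8r^3$ to each of the two terms of
$G$, and half of $Q_1$ to the term $g\Psi p\Phi/U$. Here $g/U=\varepsilon\mu x/r^2$.
In the exterior $rx\le6.5$, $C_1\ge12$, $xf\le1/r$ and $r^2\lambda\le5.25$, so $g\Psi/U$ costs
at most $2200\varepsilon^2Q_2$. In the layer $C_1\ge4|y|r^2x$, and it costs at most
$$
\varepsilon^2\int_{\rm layer}\Big(\frac{2\mu^2|y|x}{r^3}+\frac{68xU^2}{r^5}\Big)|\Psi|^2
\le2.5\,c\varepsilon^2S^2 .
$$
The term $\varepsilon^2a^2\Phi$ costs less than $10^{-6}Q_1$. Hence
\begin{equation}\label{Q1}
0.49\,Q_1\le20c\,{\cal E}+2200\,\varepsilon^2Q_2+2.5\,c\varepsilon^2S^2 .
\end{equation}

{\it (iv) Closing the estimates.} By the lemma, $I^2\le61\varepsilon^2Q_1$. Then (\ref{EI}),
(\ref{Q2}) and (\ref{S}) give in turn
$$
{\cal E}\le122\,\varepsilon^2Q_1,\qquad Q_2\le351\,\varepsilon^2Q_1,\qquad
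S^2\le8\times10^5\varepsilon^2Q_1 .
$$
With $c\varepsilon^2\le5\times10^{-5}$, inequality (\ref{Q1}) becomes
$$
0.49\,Q_1\le(0.122+0.002+0.005)\,Q_1 .
$$
So $Q_1=Q_2=S=0$, and the mode vanishes. This proves the theorem for $\ell\ge2$.

{\it The dipole.} For $\ell=1$ we have $\mu=0$, and (\ref{L2}) shows that
$r^2(r^2E+2\alpha ah)$ is a constant, proportional to the angular momentum. It vanishes
automatically if $\omega\ne0$. When it vanishes, $h$ obeys (\ref{wave}) with the operators of
$\Phi$, with $\kappa=G=0$, and with
$$
W=2/r^2+2\gamma(a^2-aUs/r)-fb+\varepsilon^2a^2 .
$$
Use $f=\gamma U^2+(1-\gamma)N$ and $U^2b\le a^2$. Then
$$
r^2W\ge2-\gamma U^2-(1-\gamma)x^2N_+\ge1 .
$$
Identity (\ref{en}) with $\chi=1$ now excludes $\omega\ne0$ with $\im\omega\ge0$. For
$\omega=0$, integration by parts gives $\int(f|h'|^2+W|h|^2)=0$. So $h=E=0$, and the
perturbation is pure gauge. $\square$

\medskip
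Thus the whole axial quasinormal spectrum of these black holes, gravitational and aether modes
alike, lies in the lower half of the frequency plane. By the redefinition of \cite{Foster},
the theorem holds for any $c_{13}<1$, provided that in (\ref{range}) the speeds are measured
in units of the spin-2 speed and $c_2$ is replaced by $(c_2+c_{13})/(1-c_{13})$.

Equations (\ref{wave}) also show what is lost when the aether is frozen. The coupling acts back
on $\Psi$ at order $\varepsilon^2=2\alpha/c^2$. For $c$ of order one this is the same order in
$\alpha$ as the deformation of $W_2$, so a computation of the frequency shifts has to keep both.

We have proved mode stability in the axial sector only. Polar perturbations, decay rates and
nonlinear stability are not treated, and the existence of the backgrounds is taken from the
numerical work cited above. The large couplings used in \cite{KZ}, which observations have
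since excluded, are covered by equations (\ref{wave}) but not by the theorem.

\end{document}
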